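\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\CHilb}{\mathrm{CHilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NF}{\mathrm{NF}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title{Monomial ideals outside the curvilinear Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n\ge 4$ there are infinitely many monomial ideals of finite colength in $n$ variables which are not limits of curvilinear ideals. This gives a negative answer to the question whether the curvilinear component of the punctual Hilbert scheme contains every torus fixed point. The obstruction comes from the invariant curves through a fixed point and can be read off from its tangent weights.
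\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_1,\ldots,x_n]$ and $\mm=(x_1,\ldots,x_n)$. The punctual Hilbert scheme $\Hilb^k_0(\CC^n)$, taken with its reduced structure, parametrises the $\mm$-primary ideals $J\subset S$ of colength $k$. Such an ideal is \emph{curvilinear} if $S/J\simeq\CC[z]/z^k$. The closure $\CHilb^k(\CC^n)$ of the set of curvilinear ideals is an irreducible component of $\Hilb^k_0(\CC^n)$, and following Iarrobino \cite{Ia83} we call its points \emph{alignable}.

The torus $T=(\CC^*)^n$ acts on $\Hilb^k_0(\CC^n)$, and its fixed points are the monomial ideals. The alignable ones index the terms in the localisation formula for Thom polynomials of Morin singularities, see \cite{FR}. We are concerned with the following question: \emph{is every monomial ideal of finite colength alignable?} In the plane the answer is yes.

\begin{theorem}[Brian\c{c}on \cite{Br}]
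For all $k$ we have $\CHilb^k(\CC^2)=\Hilb^k_0(\CC^2)$.
\end{theorem}

For $n\ge3$ and large $k$ there are other components \cite{Ia72}. They are found by studying general members of large families, which gives no information on monomial ideals. Monomial ideals are in fact always smoothable, by Hartshorne's method of distractions \cite{Ha}, \cite[\S4]{CEVV}. B\'erczi and Svendsen \cite{BSv} announced that they are also always alignable. Turturean \cite{Tu} recently wrote down an explicit curvilinear deformation of a monomial algebra of spider type, that is, of a union of curvilinear schemes lying on the coordinate axes.

We prove that the answer is no in every dimension $n\ge4$. Recall that the \emph{Hilbert--Samuel function} of $J$ is
\[h_J(j)=\dim\,(\mm^j+J)/(\mm^{j+1}+J),\]
and that $J$ is curvilinear exactly when $h_J(1)\le1$.

\begin{theorem}\label{main}
Let $I$ be one of the following monomial ideals.
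\begin{enumerate}
\item For even $s\ge4$, the ideal $I_s\subset\CC[x,y,z,w]$ generated by
\begin{gather*}
x^py^q,\ z^pw^q\quad(p+q=s,\ p\text{ odd}),\qquad x^pz^q,\ y^pw^q\quad(p+q=s,\ p\text{ even}),\\
xy^{s-2}z^{s-2}w,\qquad x^{s-2}yzw^{s-2}.
\end{gather*}
\item The ideal $(x_i^2,\ x_ix_{i+2}:i\in\ZZ/5)\subset\CC[x_1,\ldots,x_5]$, of colength $11$.
\end{enumerate}
Then the Hilbert--Samuel function is constant on a Zariski neighbourhood of $I$ in the punctual Hilbert scheme. The same holds after embedding the affine space into a larger one as a coordinate subspace. In particular, for every $n\ge4$ there are infinitely many $k$ for which $\CHilb^k(\CC^n)$ does not contain all monomial ideals of colength $k$.
\end{theorem}

Some comments on the statement:
\begin{itemize}
\item It contradicts the theorem announced in \cite{BSv}. The shortest counterexample is (2), whose verification needs only \S\S\ref{sec:charts}--\ref{sec:vanishing} and Proposition \ref{graph}.
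\item The first ideal in (1) has colength $88$ and Hilbert function $(1,4,10,20,25,20,8)$.
\item The Euler characteristic of a $T$-variety with finitely many fixed points is the number of these points. So for these $n$ and $k$ the Euler characteristic of $\CHilb^k(\CC^n)$ is strictly smaller than that of $\Hilb^k_0(\CC^n)$.
\item We do not decide the case $n=3$.
\end{itemize}

When the dimension is allowed to grow, such ideals are abundant.

\begin{theorem}\label{count}
Let $a_k$ be the number of monomial ideals in $\Hilb^k_0(\CC^k)$ up to permutation of the variables, and let $b_k$ be the number of those which are not alignable. Then
\[\log b_k\sim\log a_k\sim k\log k\qquad(k\to\infty).\]
Moreover, at least $k/20-O(\sqrt k)$ irreducible components of $\Hilb^k_0(\CC^k)$ are needed to cover its torus fixed points.
\end{theorem}

The usual way to confine the deformations of a homogeneous ideal is to show that its only tangent vectors of negative degree are the translations. This idea is due to Iarrobino and Emsalem \cite{IE}, and Jelisiejew \cite{Je} developed it by means of the Bia\l ynicki-Birula decomposition. It does not apply to our ideals, which are smoothable and so have other deformations of negative degree.

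We keep the rescaling argument behind this method and combine it with the action of the whole torus. There are two steps.
\begin{itemize}
\item If the Hilbert--Samuel function is not constant near a monomial ideal $I$, then an invariant curve of negative degree passes through $I$. (Invariant curves joining monomial ideals were studied in \cite{AS}.) Since the curve lies in the \emph{punctual} Hilbert scheme, its weight must have a positive entry. This is proved in \S\ref{sec:vanishing}.
\item In \S\ref{sec:four} and \S\ref{sec:graphs} we construct monomial ideals for which no tangent weight of negative degree has a positive entry.
\end{itemize}

\section{The punctual Hilbert scheme near a fixed point}\label{sec:charts}

In this section we fix notation and recall the coordinates and the tangent weights at a monomial ideal. For $\delta\in\ZZ^n$ we write $x^\delta$ for the corresponding Laurent monomial, and we call $|\delta|=\delta_1+\ldots+\delta_n$ the \emph{degree} of $\delta$.

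\subsection{Monomial charts}
Every $J\in\Hilb^k_0(\CC^n)$ contains $\mm^k$. Hence $\Hilb^k_0(\CC^n)$ is a $T$-invariant closed subset of the Grassmannian of codimension $k$ subspaces of $S/\mm^k$. We refer to \cite[\S3]{Be} for this embedding and for the description of the curvilinear locus as the space of regular jets of curves modulo reparametrisation, which shows that $\CHilb^k(\CC^n)$ is irreducible.

Let $I$ be a monomial ideal of colength $k$. The monomials outside $I$ are called \emph{standard}, and $\Lambda\subset\ZZ_{\ge0}^n$ denotes the set of their exponents. As in \cite{Hai}, let $U_I\subset\Hilb^k_0(\CC^n)$ be the open set of those $J$ for which the standard monomials form a basis of $S/J$. For $J\in U_I$ let $\NF_J(f)$ be the expansion of $f\in S$ in this basis, and write
\begin{equation}\label{nf}
\NF_J(x^\beta)=\sum_{\alpha\in\Lambda}\xi_{\beta\alpha}(J)\,x^\alpha\qquad(x^\beta\in I).
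\end{equation}
The functions $\xi_{\beta\alpha}$ vanish for $|\beta|\ge k$, and the others are the usual coordinates on a chart of the Grassmannian. They embed $U_I$ as a closed subset of an affine space, with $I$ at the origin. The torus acts by
\[\xi_{\beta\alpha}(\tau\cdot J)=\tau^{\alpha-\beta}\xi_{\beta\alpha}(J).\]
We call $\alpha-\beta$ the \emph{weight} of $\xi_{\beta\alpha}$, and we say that this coordinate is \emph{negative} if $|\alpha|<|\beta|$.

\begin{lemma}\label{hs}
If all negative coordinates vanish at $J\in U_I$, then $h_J=h_I$.
\end{lemma}

\begin{proof}
By \eqref{nf}, the standard monomials of degree at least $j$ span the image of $\mm^j$ in $S/J$. They are linearly independent, so they form a basis of this image.
\end{proof}

\begin{lemma}\label{stable}
Suppose that the Hilbert--Samuel function is constant on a neighbourhood of $I$ in $\Hilb^k_0(\CC^n)$, and let $n'\ge n$. Then it is constant on a neighbourhood of $I'=(I,x_{n+1},\ldots,x_{n'})$ in $\Hilb^k_0(\CC^{n'})$.
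\end{lemma}

\begin{proof}
Let $S'=\CC[x_1,\ldots,x_{n'}]$. The standard monomials of $I'$ lie in $S$, so $S/(J\cap S)\simeq S'/J$ for $J\in U_{I'}$. The map $J\mapsto J\cap S$ is a coordinate projection $U_{I'}\to U_I$. It sends $I'$ to $I$ and preserves the Hilbert--Samuel function.
\end{proof}

\subsection{Tangent weights}
The tangent space of the Hilbert scheme of points at $I$ is the $\ZZ^n$-graded module $\Hom_S(I,S/I)$. An element $\phi$ of weight $\delta$ is given on the monomials $m\in I$ by
\[\phi(m)=\lambda(m)\,mx^\delta,\qquad\lambda(m)\in\CC,\]
where we put $\lambda(m)=0$ unless $mx^\delta$ is a standard monomial. All our computations of tangent weights rest on the following observation.

\begin{lemma}\label{link}
Let $m,m'\in I$ be monomials with a common multiple $l$ such that $lx^\delta$ is a standard monomial. Then $\lambda(m)=\lambda(m')$.
\end{lemma}

\begin{proof}
We have $\phi(l)=(l/m)\phi(m)=\lambda(m)\,lx^\delta$, and likewise for $m'$. The element $lx^\delta$ is nonzero in $S/I$.
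\end{proof}

\begin{definition}
A vector $\delta\in\ZZ^n$ is \emph{descending} if $|\delta|<0$ and $\delta_i>0$ for at least one $i$. We say that $I$ \emph{has no descending weights} if $\Hom_S(I,S/I)_\delta=0$ for every descending $\delta$.
\end{definition}

\begin{example}
The ideal $(x^2,y^2)$ has the tangent weights $(-2,1)$ and $(-1,0)$, coming from the families $(x^2-\epsilon y,y^2)$ and $(x^2-\epsilon x,y^2)$. The first weight is descending, and its family is curvilinear for $\epsilon\neq0$. The second is not descending, and its family leaves the punctual Hilbert scheme.
\end{example}

\section{The vanishing theorem for negative coordinates}\label{sec:vanishing}

The example is typical: only the descending weights can change the Hilbert--Samuel function.

\begin{theorem}\label{vanish}
Let $I$ be a monomial ideal of colength $k$ with no descending weights. Then the negative coordinates vanish on every irreducible component of $U_I$ which contains $I$. Consequently the Hilbert--Samuel function is constant on a neighbourhood of $I$ in $\Hilb^k_0(\CC^n)$.
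\end{theorem}

Let $C_I\subset U_I$ be the closed $T$-invariant set on which all coordinates of nonnegative degree vanish. We compare $U_I$ with $C_I$, and then study the invariant curves in $C_I$.

\begin{lemma}\label{rescale}
If a negative coordinate is not identically zero on some component of $U_I$ through $I$, then $C_I\ne\{I\}$.
\end{lemma}

\begin{proof}
Choose a formal arc $J(\epsilon)$ in this component with $J(0)=I$, along which the given coordinate is not zero. Put
\[\mu=\min_{|\alpha|<|\beta|}\frac{\ord_\epsilon\xi_{\beta\alpha}(J(\epsilon))}{|\beta|-|\alpha|}.\]
This is a positive rational number, and after replacing $\epsilon$ by a power we may assume that it is an integer. Acting by $(\epsilon^\mu,\ldots,\epsilon^\mu)\in T$ gives a point of $U_I$ over $\CC((\epsilon))$ with coordinates
\[\epsilon^{\mu(|\alpha|-|\beta|)}\,\xi_{\beta\alpha}(J(\epsilon)).\]
These are all power series. Those with $|\alpha|\ge|\beta|$ vanish at $\epsilon=0$, and one attaining the minimum does not. Since $U_I$ is closed in the affine space, the value at $\epsilon=0$ lies in $C_I\setminus\{I\}$.
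\end{proof}

\begin{lemma}\label{curve}
If $C_I\ne\{I\}$, then $\Hom_S(I,S/I)_\delta\neq0$ for some descending $\delta$.
\end{lemma}

\begin{proof}
The quotient of $C_I\setminus\{I\}$ by the scalar subgroup $\CC^*\subset T$ is a nonempty closed subset of a weighted projective space. By Borel's theorem it has a $T$-fixed point. Hence there is $J\in C_I\setminus\{I\}$ with $T\cdot J=\CC^*\cdot J$. This orbit is a curve, so the weights of the nonzero coordinates of $J$ span a line. They all have negative degree, so they lie on one ray. Let $\delta$ be the one closest to the origin.

Define a linear map $\phi:I\to S/I$ by
\[\phi(x^\beta)=\xi_{\beta,\beta+\delta}(J)\,x^{\beta+\delta},\]
where the right hand side is zero if $\beta+\delta\notin\Lambda$. This map is nonzero, and we claim that it is $S$-linear. For $x^\beta\in I$ we have
\[\NF_J(x_ix^\beta)=\sum_{\alpha\in\Lambda}\xi_{\beta\alpha}(J)\,\NF_J(x_ix^\alpha).\]
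A term with $x_ix^\alpha\in I$ contributes only monomials $x_ix^{\beta+\delta'+\delta''}$, where $\delta'$ and $\delta''$ are weights of nonzero coordinates of $J$. By the choice of $\delta$ we have $\delta'+\delta''\ne\delta$. So if $x_ix^{\beta+\delta}$ is standard, comparing its coefficients gives $\phi(x_ix^\beta)=x_i\phi(x^\beta)$. If it is not standard, both sides of this equation are zero. This proves the claim.

It remains to show that $\delta$ has a positive entry. Suppose that it has none, and choose $x^\beta\in I$ with $\NF_J(x^\beta)\ne0$. The exponents of the monomials in
\[f=x^\beta-\NF_J(x^\beta)\in J\]
lie on the ray $\beta+\mathbb{Q}_{\ge0}\,\delta$, so these monomials are totally ordered by divisibility. The smallest is a standard monomial $x^\alpha$, and $f=x^\alpha g$ with $g(0)\ne0$. As $J$ is $\mm$-primary, $g$ is a unit in $S/J$. Thus $x^\alpha\in J$, which contradicts $J\in U_I$.
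\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
The first statement follows from Lemmas \ref{rescale} and \ref{curve}. Removing from $U_I$ the components which do not contain $I$ leaves a neighbourhood of $I$ to which Lemma \ref{hs} applies.
\end{proof}

\section{Fixed points in dimension four}\label{sec:four}

Throughout this section $s\ge4$ is even, and ``standard'' refers to the ideal $I_s$ of Theorem \ref{main}. Our aim is the following.

\begin{proposition}\label{four}
The ideal $I_s$ has no descending weights.
\end{proposition}

\subsection{Standard monomials and the socle}
Write $I_s=K+(t,t')$, where $K$ is generated by the listed monomials of degree $s$, and
\[t=xy^{s-2}z^{s-2}w,\qquad t'=x^{s-2}yzw^{s-2}.\]
By a \emph{generator} we always mean one of the monomials of degree $s$ in $K$. The Klein four-group
\[V=\{1,\ (x\,y)(z\,w),\ (x\,z)(y\,w),\ (x\,w)(y\,z)\}\]
preserves $K$ and the set $\{t,t'\}$.

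We picture the variables as the vertices of a square with sides $xy$, $yw$, $zw$, $xz$. Each side contains exactly one of $y$ and $z$. The $xy$-\emph{part} of $x^ay^bz^cw^d$ is $x^ay^b$, and the parts for the other three sides are defined in the same way. A monomial of degree $s$ is a generator exactly when it is of one of the following kinds:
\begin{itemize}
\item a pure power;
\item a monomial on the side $xy$ or $zw$ with odd exponents;
\item a monomial on the side $xz$ or $yw$ with even exponents.
\end{itemize}
A generator dividing a monomial divides one of its parts. Hence \emph{a monomial lies outside $K$ if its four parts have degree at most $s$ and none of them is a generator.} It is then standard, unless it is $t$ or $t'$. For example, the monomials
\begin{equation}\label{two}
yt/x=y^{s-1}z^{s-2}w,\qquad wt/y=xy^{s-3}z^{s-2}w^2
\end{equation}
are standard.

\begin{lemma}\label{socle}
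We have $\mm t+\mm t'\subset K$, and the socle of $S/I_s$ is zero in degrees less than $2s-2$.
\end{lemma}

\begin{proof}
The products $xt$, $yt$, $zt$, $wt$ are divisible by the generators $x^2z^{s-2}$, $xy^{s-1}$, $z^{s-1}w$, $y^{s-2}w^2$ respectively. The statement for $t'$ follows by symmetry.

Let $u$ be a standard monomial of degree at most $2s-3$ with $\mm u\subset I_s$. Suppose first that $\mm u\subset K$. Then every variable lies on a side where the part of $u$ has degree at least $s-1$. Two opposite sides cannot both have this property, since the degrees of their parts add up to $\deg u$. So such sides cover at most three variables, a contradiction. Hence $u$ times some variable is $t$ or $t'$. Up to symmetry $u=t/x$ or $u=t/y$, and both are excluded by \eqref{two}.
\end{proof}

\subsection{Proof of Proposition \ref{four}}
Let $\phi\in\Hom_S(I_s,S/I_s)$ have descending weight $\delta$. It is enough to show that $\phi(K)=0$. Indeed, $\phi(t)$ and $\phi(t')$ are then socle elements of degree less than $2s-2$, and they vanish by Lemma \ref{socle}.

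Suppose that $\phi(K)\ne0$. All monomials of degree less than $s$ are standard. So after multiplying $\phi$ by a power of a variable at which $\delta$ is positive, we may assume that $|\delta|=-1$. Write $x^\delta=N/D$ with coprime monomials $N$ and $D$, so that
\[\deg D=\deg N+1\ge2.\]
Every generator $m$ with $\lambda(m)\neq0$ is divisible by $D$. Up to the action of $V$ there are therefore three cases. In each of them we choose an extreme generator with $\lambda(m)\ne0$ and contradict Lemma \ref{link}. Note that a monomial of degree at most $s+1$ is neither $t$ nor $t'$.

\medskip
\noindent\emph{Case 1: $D=x^ay^b$ with $a,b\ge1$.} Here $N=z^cw^d$. Using $(x\,y)(z\,w)$ we may assume $c\ge d$, so $c\ge1$. Let $m=x^py^q$ be the generator with $\lambda(m)\ne0$ and $p$ minimal. Both $p$ and $q$ are odd.

If $p=1$, then $my$ is a multiple of $y^s$, and $\lambda(y^s)=0$. The monomial $myx^\delta$ has degree $s$ and is divisible by $yz$, so it is standard. This contradicts Lemma \ref{link}.

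If $p\ge3$, then $my^2$ is a multiple of $x^{p-2}y^{q+2}$, on which $\lambda$ vanishes. Consider
\[my^2x^\delta=x^{p-a}y^{q-b+2}z^cw^d,\]
which has degree $s+1$. Its $xz$- and $zw$-parts have degree at most $s-1$. Its $xy$-part has degree $s+1-c-d\le s$. Equality forces $N=z$ and $D=xy$, and then this part is $x^{p-1}y^{q+1}$, which is not a generator. Its $yw$-part has degree $s+1-(p-a)-c\le s$. Equality would force $c=1$ and $a=p\ge3$, giving both $\deg N\le2$ and $\deg D\ge4$, which is impossible. So $my^2x^\delta$ is standard, a contradiction.

\medskip
\noindent\emph{Case 2: $D=x^az^c$ with $a,c\ge1$.} Here $N=y^bw^d$. Using $(x\,z)(y\,w)$ we may assume that $b\ge d$, and that $D=xz^2$ if $b=d=1$. Thus $b\ge1$, and $b=1$ implies $a=1$. Let $m=x^pz^q$ be the generator with $\lambda(m)\neq0$ and $p$ minimal. Both $p$ and $q$ are even and positive.

The monomial $mz^2$ is a multiple of $x^{p-2}z^{q+2}$, on which $\lambda$ vanishes. Consider
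\[mz^2x^\delta=x^{p-a}y^bz^{q-c+2}w^d,\]
which has degree $s+1$. Its $xy$- and $yw$-parts have degree at most $s-1$. So does its $zw$-part, because $(p-a)+b\ge2$. Its $xz$-part has degree $s+1-b-d\le s$. Equality forces $D=xz$, and then this part has odd exponents and is not a generator. So $mz^2x^\delta$ is standard, a contradiction.

\medskip
\noindent\emph{Case 3: $D=x^a$ with $a\ge2$.} Here $N=y^bz^cw^d$ with $b+c+d=a-1$. For $0\le j\le s$ consider the generator
\[m_j=\begin{cases}x^jz^{s-j}&\text{if $j$ is even,}\\ x^jy^{s-j}&\text{if $j$ is odd.}\end{cases}\]
The generators divisible by $D$ are $m_a,\ldots,m_s$. Let $j\ge a$ be minimal with $\lambda(m_j)\ne0$. By Lemma \ref{link} the monomials
\[P=\lcm(m_j,m_{j-1})\,x^\delta,\qquad Q=\lcm(m_j,m_{j-2})\,x^\delta\]
lie in $I_s$. We have $\deg Q=s+1$ and $\deg P=2s-j$. The latter equals $2s-2$ only if $j=a=2$, and then $x$ does not divide $P$. So neither monomial is $t$ or $t'$, and both lie in $K$.

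Suppose first that $j$ is odd. Then
\[P=x^{j-a}y^{s-j+b}z^{s-j+1+c}w^d,\qquad Q=x^{j-a}y^{s-j+2+b}z^cw^d.\]
If $c\ge2$, then $y^2z^2$ divides $Q$ and all parts of $Q$ have degree less than $s$. Hence $c\le1$. The parts of $P$ have the following degrees:
\[xy:\ s-1-c-d,\quad yw:\ s-1-(j-a)-c,\quad xz:\ s-b-d,\quad zw:\ s-(j-a)-b.\]
One of the last two parts must be a generator, so $b=0$. If $d=0$, then $c=a-1$ gives $a=2$, so $j-a$ is odd and neither part is a generator. Therefore $d>0$, and the $zw$-part is a generator. This means that $j=a$ and $d$ is odd. Then $c=a-1-d$ is odd, so $c=1$ and $Q=y^{s-d}zw^d$. Since $d$ is odd and $d+1=a-1<s$, this monomial is not in $K$, a contradiction.

Suppose now that $j$ is even. Then
\[P=x^{j-a}y^{s-j+1+b}z^{s-j+c}w^d,\qquad Q=x^{j-a}y^bz^{s-j+2+c}w^d.\]
As before, $Q\in K$ gives $b\le1$. The parts of $P$ have the following degrees:
\[xz:\ s-1-b-d,\quad zw:\ s-1-(j-a)-b,\quad xy:\ s-c-d,\quad yw:\ s-(j-a)-c.\]
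One of the last two parts must be a generator, so $c=0$. If $d>0$, then the $yw$-part is a generator, so $j=a$ and $d$ is even. Then $b=a-1-d$ is odd, so $b=1$ and $Q=yz^{s-d}w^d$. Since $d$ is even and $0<d\le s-2$, this monomial is not in $K$. Therefore $d=0$, and $b=a-1$ gives $a=2$ and $b=1$. As $j-a$ is even, a part of $P$ can be a generator only if $j=2$.

We are left with $x^\delta=y/x^2$ and $\lambda(m_2)\ne0$, and this is where $t$ is needed. The monomial $xt$ is a common multiple of $m_2=x^2z^{s-2}$ and $t$, and $xt\,x^\delta=yt/x$ is standard by \eqref{two}. Hence $\lambda(m_2)=\lambda(t)$. But $\lambda(t)=0$, because $x^2$ does not divide $t$. This contradiction completes the proof. \qed

\section{Ideals of graphs and the proofs of the main theorems}\label{sec:graphs}

With five or more variables there are examples generated by quadrics.

\subsection{Graphs without domination}
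Let $\Gamma$ be a simple graph on $\{1,\ldots,n\}$ with $e$ edges and no triangles. Put
\[I_\Gamma=(x_ix_j:\ i=j\text{ or $i$ and $j$ are not adjacent}).\]
The standard monomials are $1$, the variables, and the products $x_ix_j$ along the edges. So $I_\Gamma$ has Hilbert function $(1,n,e)$. We say that a vertex $i$ \emph{dominates} a vertex $u\ne i$ if every neighbour of $u$ is equal or adjacent to $i$. The next computation is similar to the computations of first order deformations of edge ideals in \cite{ABHL}.

\begin{proposition}\label{graph}
If no vertex of $\Gamma$ dominates another, then $I_\Gamma$ has no descending weights.
\end{proposition}

\begin{proof}
Let $\phi\ne0$ have descending weight $\delta$, and let $x_ix_j\in I_\Gamma$ satisfy $\lambda(x_ix_j)\ne0$. The monomial $x_ix_jx^\delta$ has degree at most one and does not divide $x_ix_j$. Hence $x^\delta=x_u/(x_ix_j)$ for some $u\notin\{i,j\}$.

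Choose a neighbour $p$ of $u$ which is neither equal nor adjacent to $i$, and put $l=x_ix_jx_p$. Then $lx^\delta=x_ux_p$ is standard. Let $m'=x_ix_p$ if $p\ne j$, and $m'=x_p^2$ if $p=j$. In both cases $m'$ lies in $I_\Gamma$, divides $l$, and differs from $x_ix_j$. So $m'x^\delta$ has a negative exponent and $\lambda(m')=0$. This contradicts Lemma \ref{link}.
\end{proof}

\begin{example}\label{pentagon}
In the pentagon no vertex dominates another. Indeed, the two neighbours of $u$ are not adjacent, and the only non-adjacent pair in $\{i-1,i,i+1\}$ is the pair of neighbours of $i$.

More generally, let $B$ be any graph without triangles. Form $\widehat B$ by attaching to each vertex a pentagon consisting of that vertex and four new ones. Then $\widehat B$ has no triangles, and no vertex dominates another. To see this, note that every vertex $u$ has a neighbour among the new vertices of its own pentagon. A vertex dominating $u$ is equal or adjacent to this neighbour, so it lies on the same pentagon. It would then dominate $u$ within the pentagon, which is an induced subgraph.
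\end{example}

\subsection{Proof of Theorem \ref{main}}
The ideals in (1) have no descending weights by Proposition \ref{four}. The ideal in (2) is $I_\Gamma$ for the pentagon, so it has none by Proposition \ref{graph}. By Theorem \ref{vanish} and Lemma \ref{stable}, each of these ideals has a neighbourhood with constant Hilbert--Samuel function, in every ambient dimension. On this neighbourhood $h_J(1)$ is $4$ or $5$, so it contains no curvilinear ideal. Finally, $I_s\subset\mm^s$, so the colengths of the ideals $I_s$ are unbounded. \qed

\subsection{Proof of Theorem \ref{count}}
Join each standard monomial $m\ne1$ of a monomial ideal to $m/x_i$, where $x_i$ is the first variable dividing $m$. This gives a rooted tree with $k$ vertices whose edges are labelled by variables, and the labelled tree determines the ideal. There are at most $4^k$ rooted trees with $k$ vertices, so
\[b_k\le a_k\le4^kk^k.\]

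Let $v$ be an integer with $\sqrt k\le v\le(k-1)/20$, and put $e=k-1-20v$, so that $0\le e\le v^2$. Let $B$ be a bipartite graph with $e$ edges on two fixed sets of $v$ vertices. The graph $\widehat B$ of Example \ref{pentagon} has $10v$ vertices and $10v+e$ edges. After adding the remaining variables, $I_{\widehat B}$ defines a point of $\Hilb^k_0(\CC^k)$. By Proposition \ref{graph}, Theorem \ref{vanish} and Lemma \ref{stable}, we have $h_J(1)=10v$ for all $J$ near this point. So the point is not alignable, and points with different values of $v$ never lie on the same irreducible component. There are $k/20-O(\sqrt k)$ values of $v$, which proves the second statement.

Two of these ideals differ by a permutation of the variables only if the graphs are isomorphic. Hence
\[b_k\ge\frac{1}{(10v)!}\binom{v^2}{e}\ge\frac{1}{(10v)!}\left(\frac{v^2}{k}\right)^{e}.\]
For large $k$ we may take $v=\lfloor k/\log k\rfloor$. Then $e\sim k$, $\log(v^2/k)\sim\log k$ and $\log((10v)!)=O(k)$. Thus $\log b_k\ge(1-o(1))\,k\log k$. \qed

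\subsection{Final remarks}
For a graph as in Proposition \ref{graph} we can name the component on which the fixed point lies. The ideals with Hilbert--Samuel function $(1,n,e)$ satisfy $\mm^3\subset J\subset\mm^2$ and form the Grassmannian of codimension $e$ subspaces of $\mm^2/\mm^3$. By Theorem \ref{vanish} this Grassmannian is the only irreducible component of $\Hilb^{1+n+e}_0(\CC^n)$ through $I_\Gamma$. For the pentagon it has dimension $50$, while $\CHilb^{11}(\CC^5)$ has dimension $40$.

We do not claim that the colengths $11$ and $88$ are minimal, and we do not know whether every monomial ideal of finite colength in three variables is alignable.

\end{document}
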